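\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Effective bounds for arbitrary blowups\\ with $\eps$-log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
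\maketitle

\begin{abstract}
Let $(X,\Delta)$ be a complex klt pair of dimension $d$, with minimal log
discrepancy at least $\eps\in(0,1]$ at a point of multiplicity $e$. We prove
that the log canonical threshold of the maximal ideal is at least
$(\eps/4e^2d^4)^{2^{d-1}}$. The exponent is optimal in every dimension, already
at smooth points. This makes the local Birkar--Shokurov conjecture effective
for bounded multiplicity, and gives an explicit, non-toric form of the
Sankaran--Santos bound on weighted blowups. We also bound the degree of
irrationality of the divisors that an $\eps$-log canonical blowup with
relatively nef anticanonical class contracts to such a point.
\end{abstract}

\section{Introduction}\label{sect:intro}

Sankaran and Santos~\cite{SS} proved a conjecture of Birkar: the smallest
weight of an $\eps$-log canonical weighted blowup of $\AA^d$ is bounded in
terms of $d$ and $\eps$. That weight is the order of the maximal ideal along
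the exceptional divisor, so the problem makes sense without any torus action.

\begin{question}\label{qu:blowup}
Let $Y\to X$ be a projective birational morphism, with $Y$ $\eps$-log canonical
and $-K_Y$ nef over $X$, which contracts a prime divisor $E$ to a smooth point
$x$. How large can $\ord_E\fm_x$ be, and how far can $E$ be from rational?
\end{question}

Behind this lies a conjecture of Birkar and Shokurov. In its local form it
says that the log canonical threshold of $\fm_x$, with respect to an $\eps$-log
canonical pair, is bounded below in terms of $d$ and $\eps$. It was proved very
recently in~\cite{OA}, with a constant that is not effective. Our main result
is an explicit bound with the correct order in $\eps$. We write $a(E)$ for the
log discrepancy of a divisor $E$ over a pair $(X,\Delta)$, and
$\mld_x(X,\Delta)$ for its minimum over the divisors with centre $x$.

\begin{theorem}\label{thm:main}
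Let $(X,\Delta)$ be a complex klt pair of dimension $d\ge2$, where $\Delta\ge0$
has arbitrary real coefficients. Let $x\in X$ be a closed point of multiplicity
$e$, and suppose that $\mld_x(X,\Delta)\ge\eps$, where $\eps\in(0,1]$. Put
\[
\tau=\tau(d,e,\eps)=\Bigl(\frac{\eps}{4e^2d^4}\Bigr)^{2^{d-1}}.
\]
Then $a(E)\ge\tau\ord_E\fm_x$ for every prime divisor $E$ over $X$.
\end{theorem}

Equivalently, $(X,\Delta+\tau H)$ is log canonical for a general hypersurface
$H$ through $x$. For each integer $q\ge2$ there is a pair on $\AA^d$ with
$\eps=1/q$ and threshold at most $\eps^{2^{d-1}}$
(Proposition~\ref{prop:example}). So the exponent cannot be lowered, and
doubly exponential decay in $d$ cannot be avoided.

The proof projects $X$ to $\AA^1,\AA^2,\dots,\AA^d$ and makes a valuation
integer-valued one coordinate at a time, by Dirichlet's approximation theorem.
The difficulty is to control the log discrepancy while the valuation moves.
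These projections are not proper Calabi--Yau fibrations, so the canonical
bundle formula does not apply. We replace it by
Proposition~\ref{prop:majorant}, whose moduli part is a \emph{difference} of two
positive terms of bounded mass. The main tool is the Ohsawa--Takegoshi
extension theorem. We use neither complements nor boundedness of Fano
varieties, and the proof is independent of~\cite{OA}.

The same proposition controls the divisors themselves. The degree of
irrationality $\irr(E)$ is the least degree of a dominant rational map
$E\dashrightarrow\PP^{d-1}$.

\begin{theorem}\label{thm:irr}
In the situation of Theorem~\ref{thm:main}, every prime divisor $E$ with centre
$x$ and $a(E)\le1$ satisfies $\irr(E)\le(2^{d+2}e/\tau)^d$.
\end{theorem}

Taking $e=1$ in the following consequence answers Question~\ref{qu:blowup}.

\begin{corollary}\label{coro:blowup}
Let $f\colon Y\to X$ be a projective birational morphism of normal complex
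varieties of dimension $d\ge2$. Suppose that $Y$ is $\eps$-log canonical, with
$\eps\in(0,1]$, and that $-K_Y$ is $f$-nef. If a prime divisor $E\subset Y$ is
contracted to a point $x$ of multiplicity $e$, then
\[
\ord_E\fm_x\le\Bigl(\frac{4e^2d^4}{\eps}\Bigr)^{2^{d-1}}
\qquad\text{and}\qquad
\irr(E)\le\Bigl(\frac{2^{d+2}e}{\tau(d,e,\eps)}\Bigr)^{d}.
\]
\end{corollary}

\medskip

The model for this statement is Kawakita's theorem~\cite{Ka1} that a terminal
threefold divisorial contraction to a smooth point is a weighted blowup with
weights $(1,a,b)$. There $\ord_E\fm_x=1$ and $E$ is rational, and
Corollary~\ref{coro:blowup} gives a version of both conclusions in every
dimension. For components of degenerate fibres of Fano fibrations over curves,
irrationality was bounded by Birkar and Qu~\cite{BQ}.

Before~\cite{OA}, the threshold of the maximal ideal had been bounded for toric
pairs~\cite{Am2,Ch2}, on a fixed germ with coefficients in a fixed finite
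set~\cite{Ka2}, and under a lower bound on the local volume of the
pair~\cite{HLQ}. For surfaces B.~Chen~\cite{Ch2} obtained the explicit bound
$\eps^2/24$. We know of no earlier explicit bound for arbitrary boundaries in
dimension three or more, even on a smooth variety. In one respect
Theorem~\ref{thm:main} falls short of the local statement in~\cite{OA}: the
constant there does not depend on $e$, and we have not been able to remove $e$
from ours.

Several ideas in the proof come from elsewhere. The reduction to relative
dimension one, with $\eps$ squared at each step, follows the work of Birkar and
Y.~Chen~\cite{BC} and of B.~Chen~\cite{Ch1} on toric fibrations. Towers of
curves are also central in~\cite{Bi}. Lemma~\ref{lem:ideals} is a valuative
form of Berndtsson's positivity of direct images~\cite{Be}, proved by
Demailly's approximation method~\cite{De} on fibre powers, as in~\cite{DWZZ}.
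The examples use the Sylvester-type sequences that appear in~\cite{Am1}.

\section{Singularities and coordinates}\label{sect:coords}

We work over $\CC$, with the terminology of~\cite{KM}. A \emph{valuation} of a
function field will mean a positive rational multiple of $\ord_E$, for a prime
divisor $E$ on some model. Log discrepancies extend to valuations by
homogeneity. A valuation is \emph{integral} if its values lie in $\ZZ$; it is
then a positive integer multiple of some $\ord_E$. The restriction of a
valuation to a subfield is trivial or is again a valuation in this sense.

For a nonzero rational form $\omega$ of top degree put
$A_\omega(\ord_E)=1+\ord_E\omega$, and extend by homogeneity. By the
ramification formula, $A_\omega$ is compatible with finite field extensions.

Let $(X,\Delta)$ and $x$ be as in Theorem~\ref{thm:main}, and write
$\fm=\fm_x$. We may assume that $\Delta$ is rational. Indeed, $\Delta$ is a
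limit of rational klt boundaries with the same support, and a fixed log
resolution shows that their log discrepancies lie between $(1-\eta)a$ and
$(1+\eta)a$, with $\eta\to0$. So Theorem~\ref{thm:main} passes to the limit.
We shrink $X$ so that it is affine and $m(K_X+\Delta)\sim0$ for some $m>0$.

Choose general linear combinations $x_1,\dots,x_d$ of a finite set of
generators of $\fm\subset\cO(X)$, and put $K_k=\CC(x_1,\dots,x_k)$. For a
valuation $u$ of $K_k$, let $A_k(u)$ be its log discrepancy over $\AA^k$. A
valuation \emph{on $X$} is a valuation of $\CC(X)$ that has a centre on $X$.

\begin{lemma}\label{lem:coords}
Let $v$ be a valuation on $X$, and let $1\le k\le d$.
\begin{enumerate}
\item[(a)] The analytic local ring of $X$ at $x$ is free of rank $e$ over
$\CC\{x_1,\dots,x_d\}$.
\item[(b)] We have $a(v)\ge\sum_{j=1}^k\bigl(v(x_j)-v(\fm)\bigr)$.
\item[(c)] If $v(x_1),\dots,v(x_k)>0$ and the centre of $v$ is not $x$, then
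$a(v)\ge A_k(v|_{K_k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'\to X$ be a log resolution of $(X,\Delta)$ and $\fm$, with crepant
boundary $\Delta'$ and with $\fm\cO_{X'}=\cO_{X'}(-M)$. Then
$\Div(x_j)=M+H_j$, where the $H_j$ are general members of a free linear system.
So they have simple normal crossings with each other and with $\Delta'$ and
$M$.

In particular $H_1\cap\dots\cap H_d\cap M$ is empty, so $(x_1,\dots,x_d)$ is a
reduction of $\fm$ at $x$. Klt singularities are Cohen--Macaulay, and (a)
follows. The sub-pair $(X',\Delta'+H_1+\dots+H_k)$ is log canonical, which
is~(b).

In (c), at a general point of the centre of $v$ on $X'$ there are coordinates
$x_1,\dots,x_k,t_{k+1},\dots,t_d$ such that $\Delta'$ is supported on
$\prod t_j=0$. Hence $a(v)\ge A_\psi(v)$, where
\[
\psi=dx_1\wedge\dots\wedge dx_k\wedge d\log t_{k+1}\wedge\dots\wedge d\log t_d .
\]
Rescale $v$ so that $v|_{K_k}=\ord_F$, and let $t$ be a local equation of $F$.
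Then $\psi$ is $t^{A_k(\ord_F)}$ times a product of $1$-forms with at most
logarithmic poles along $v$. Therefore $A_\psi(v)\ge A_k(\ord_F)$.
\end{proof}

Put $\omega=dx_1\wedge\dots\wedge dx_d$. Since $\Div(\omega)+\Delta\ge0$, there
is an $h\in\cO(X)$ with $m(\Div(\omega)+\Delta)=\Div(h)$, and then
$a(v)=A_\omega(v)-v(h)/m$. Consider the measure
\[
\nu=|h|^{-2/m}|\omega|^2 .
\]
On a log resolution its density is comparable to
$\prod|\sigma_i|^{2a(E_i)-2}$, where the $\sigma_i$ are local equations of the
boundary components $E_i$. In particular $\nu$ is locally finite.

\section{$\eps$-log canonical singularities}\label{sect:main}

Here we prove Theorem~\ref{thm:main}. Until the last step we fix $k$ with
$2\le k\le d$, and write
\[
z=(x_1,\dots,x_k),\qquad y=(x_{k+1},\dots,x_d),\qquad
\mu=\mu_k=e\binom{d}{k-1}.
\]
Let $\mathcal V$ be the set of valuations of $K_k$ centred at the origin. They
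extend to the ring $\CC\{z\}$ of convergent power series.

\begin{definition}\label{def:mass}
A function $P$ on $\mathcal V$ has \emph{mass at most $c$} if there are ideals
$\fb_l\subseteq\CC\{z\}$, for $l\ge1$, such that
\begin{enumerate}
\item[(a)] $P(u)=\lim_{l\to\infty}u(\fb_l)/l$ for all $u\in\mathcal V$;
\item[(b)] some element of $\fb_l$ vanishes to order at most $lc$ when
restricted to the $x_k$-axis.
\end{enumerate}
\end{definition}

Most of the work lies in the following statement.

\begin{proposition}\label{prop:majorant}
Let $v_0$ be a valuation with centre $x$. There are functions $P$ and $P'$ on
$\mathcal V$, of mass at most $\mu$ and $\mu-1$ respectively, such that
$g=A_k-P+P'$ has the following properties.
\begin{enumerate}
\item[(a)] Every $u\in\mathcal V$ extends to a valuation $v$ on $X$ with
$a(v)\le g(u)$.
\item[(b)] $g(v_0|_{K_k})\le a(v_0)$.
\end{enumerate}
\end{proposition}

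\subsection{The extension theorem and fibre integrals}

We use the following case of the Ohsawa--Takegoshi theorem.

\begin{theorem}[Ohsawa~\cite{Oh}]\label{thm:OT}
Let $U$ be a Stein manifold with a local biholomorphism to $S\times\CC^n$,
where $S\subset\CC^k$ is the unit polydisc, and let $\varphi$ be
plurisubharmonic on $U$. Give $U$ and its fibres $U_z$ over $z\in S$ the
pulled-back Lebesgue measures. Every holomorphic function $f$ on $U_z$ with
$\int_{U_z}|f|^2e^{-\varphi}<\infty$ has a holomorphic extension $G$ to $U$ with
\[
\int_U|G|^2e^{-\varphi}\le C\int_{U_z}|f|^2e^{-\varphi},
\]
where $C$ depends only on $k$.
\end{theorem}

Below, $C$ denotes positive constants that do not depend on the point $z$ or on
the function being estimated. They may depend on all the other data. They will
disappear when we take orders of vanishing.

Let $S\subset\CC^k$ and $T\subset\CC^{d-k}$ be the unit polydiscs. By
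Lemma~\ref{lem:coords}(a), after rescaling the $x_j$ there is a relatively
compact analytic neighbourhood $W$ of $x$ such that
$\pi=(z,y)\colon W\to S\times T$ is finite, and $\pi_*\cO_W$ is free with a
basis $\beta_1=1,\beta_2,\dots,\beta_e\in\cO(X)$. Let $Z\subset S\times T$ be
the hypersurface where the discriminant of this basis or the norm of $h$
vanishes. Then $W^\circ=W\smallsetminus\pi^{-1}(Z)$ is a Stein manifold, on
which $\pi$ is unramified.

Give the fibre $W^\circ_z$ the measure $\nu_z=|h|^{-2/m}|dy|^2$; for $k=d$ this
is a weighted counting measure. Let $\cH_z$ be the Hilbert space of square
integrable holomorphic functions on $W_z^\circ$, with norm $\|\cdot\|_z$. We
consider only those $z\in\frac12S$ for which $W_z^\circ$ is nonempty and
$\nu_z$ is finite. By Fubini's theorem this excludes a null set.

\begin{lemma}\label{lem:coefficients}
Every $f\in\cH_z$ can be written uniquely as $f=\sum_jf_j(y)\beta_j$, with
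$f_j$ holomorphic on $T$. Moreover $|f_j|\le C\|f\|_z$ on $\frac12T$.
\end{lemma}

\begin{proof}
Since $\Delta\ge0$, the measure $\nu$ locally dominates a smooth volume form on
the smooth locus of $W$. So a holomorphic $G\in L^2(W^\circ,\nu)$ extends to
that locus, and then to $W$ by normality. Write $G=\sum G_j\beta_j$. By the
closed graph theorem the maps $G\mapsto G_j\in\cO(S\times T)$ are continuous.
Apply this to the extension of $f$ given by Theorem~\ref{thm:OT}. Uniqueness
holds because the discriminant is not identically zero on $\{z\}\times T$.
\end{proof}

We next define orders of vanishing for positive functions $Q(z)$, such as
$\|1\|_z$. Let $u=\ord_F\in\mathcal V$, where $F$ lies on a smooth model $S'$
that is proper over $\AA^k$. Take a small coordinate polydisc around a general
point of $F$, in which $F$ is given by $t=0$. We write $u(Q)\ge s$ if, for each
$\eta>0$, the inequality $Q\le|t|^{s-\eta}$ holds on the shell $r<|t|<2r$
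outside a set whose relative measure tends to $0$ as $r\to0$. We write
$u(Q)\le s$ if $u(1/Q)\ge-s$, and $u(Q)=s$ if both hold. We extend the notation
to multiples of $u$ by homogeneity.

These bounds add under multiplication, and $u(|b|)=u(b)$ for holomorphic $b$.
Lebesgue measure $|dz|^2$ has density comparable to $|t|^{2A_k(u)-2}$ in our
chart. So Chebyshev's inequality on the shells gives
\begin{equation}\label{eq:cheb}
\int_{\text{chart}}Q^2|t|^{-2c}\,|dz|^2<\infty
\quad\Longrightarrow\quad u(Q)\ge c-A_k(u).
\end{equation}

\begin{lemma}\label{lem:orders}
Let $u\in\mathcal V$.
\begin{enumerate}
\item[(a)] For each nonzero $f\in\cO(X)$ there is a finite nonempty set
$\Sigma$ of valuations on $X$ extending $u$ such that, for all integers
$N\ge0$,
\[
u\bigl(\|f^N\|_z\bigr)\ge\min_{v\in\Sigma}\bigl(Nv(f)+a(v)\bigr)-A_k(u).
\]
\item[(b)] If $v$ extends $u$ and has centre $x$, then
$u(\|1\|_z)\le a(v)-A_k(u)$.
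\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $u=\ord_F$. Take a log resolution $X''\to X$ of
$(X,\Delta+\Div f)$ that maps to $S'$, and include the preimage of $F$ in its
normal crossings divisor.

(a) Let $E_i$ be the components of that preimage that dominate $F$. There is
at least one, because $z$ is open at $x$, and no other component meets the
preimage of our chart. Let $\Sigma$ consist of the valuations
$\ord_{E_i}/\ord_{E_i}(t)$. If $c$ is less than the minimum in the statement,
then $|f|^{2N}|t|^{-2c}\nu$ is locally finite on $X''$ over the chart. Since
$W$ is relatively compact, Fubini's theorem and \eqref{eq:cheb} give the
result.

(b) We may assume that $v=\ord_E/n$ for a divisor $E\subset X''$. Near a
general point of $E$ there are coordinates $(\sigma,z',y')$ with $t=\sigma^n$,
where $(t,z')$ are the coordinates on $S'$. A small neighbourhood of this point
maps into $W$. There $\nu$ has density comparable to $|\sigma|^{2a(E)-2}$,
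while $|dz|^2$ is comparable to $|\sigma|^{2nA_k(u)-2}|d\sigma\,dz'|^2$. So
$\nu_z$ is comparable to $|t|^{2(a(v)-A_k(u))}|dy'|^2$, which bounds $\|1\|_z$
from below.
\end{proof}

\subsection{Gram determinants}

Fix an integer $N\ge1$, and let $I$ be the set of pairs $i=(j,\alpha)$ with
$1\le j\le e$, $\alpha\in\ZZ_{\ge0}^{d-k}$ and $|\alpha|<N$. For $i\in I$ and
$f\in\cH_z$, let $\xi_i(f)$ be the coefficient of $y^\alpha$ in $f_j$. By
Lemma~\ref{lem:coefficients} the functionals $\xi_i$ are bounded uniformly in
$z$. They are dual to the elements $\phi_i=y^\alpha\beta_j$.

For $J\subseteq I$, let $Q_J(z)$ be the norm of $\bigwedge_{i\in J}\xi_i$, that
is, the square root of the Gram determinant of these functionals on $\cH_z$.
We put $Q_\varnothing=1$. Hadamard's inequality gives
\begin{equation}\label{eq:hadamard}
\prod_{i\in J}\|\phi_i\|_z^{-1}\le Q_J(z)\le C .
\end{equation}

\begin{lemma}\label{lem:ideals}
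The order $P_J(u)=u(Q_J)$ exists for every $u\in\mathcal V$. There are nonzero
ideals $\fb_l\subseteq\CC\{z\}$, independent of $u$, such that
\[
u(\fb_l)\le lP_J(u)\le u(\fb_l)+A_k(u)\qquad\text{for all }l\ge1.
\]
\end{lemma}

\begin{proof}
We may assume that $J$ is nonempty. Put $p=l|J|$, and let $U$ be the $p$-fold
fibre product of $W^\circ$ over $S$. It is a Stein manifold, unramified over
$S\times T^p$. Give it the product of the weights $|h|^{-2/m}$ from the $p$
factors. The Hilbert space of the fibre $U_z$ is then $\cH_z^{\otimes p}$. On it
we have the functional $\Xi=(\bigwedge_{i\in J}\xi_i)^{\otimes l}$, which we
normalise by a constant factor so that its norm is $Q_J(z)^l$.

For a square integrable holomorphic function $G$ on $U$, put
$b_G(z)=\Xi(G|_{U_z})$. We claim that $b_G$ agrees almost everywhere with a
holomorphic function on $\frac12S$. Expand $G$ in the basis
$\beta_{j_1}\otimes\dots\otimes\beta_{j_p}$. The coefficients are holomorphic
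outside a hypersurface in $S\times T^p$. By Lemma~\ref{lem:coefficients},
applied in each factor, they are bounded by $C\|G\|_z$ on
$\frac12S\times(\frac12T)^p$. So they are square integrable there, and extend
across the hypersurface. As $b_G$ is a linear combination of their Taylor
coefficients in the fibre variables, the claim follows.

Let $\fb_l$ be generated by the germs at $0$ of all the $b_G$, and let
$u=\ord_F$. We have
\begin{equation}\label{eq:bG}
|b_G(z)|\le Q_J(z)^l\,\|G\|_z .
\end{equation}
Since $Q_J$ is bounded, the functions $b_G$ with $\|G\|_{L^2(U)}\le1$ are
bounded in $L^2(\frac12S)$, hence uniformly bounded on $\frac14S$. They all
vanish to order at least $u(\fb_l)$ along $F$. By the Schwarz lemma they
therefore satisfy $|b_G|\le C|t|^{u(\fb_l)}$ in our chart.

For each $z$, apply Theorem~\ref{thm:OT} to a unit vector of $\cH_z^{\otimes p}$
on which $\Xi$ attains its norm. This gives a $G$ with $\|G\|_{L^2(U)}\le1$ and
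$Q_J(z)^l\le C|b_G(z)|$. Hence $\fb_l\ne0$ and $u(Q_J^l)\ge u(\fb_l)$.

Conversely, choose $G$ with $u(b_G)=u(\fb_l)$. By \eqref{eq:cheb} with $c=0$ we
have $u(\|G\|_z)\ge-A_k(u)$. Then \eqref{eq:bG} gives
$u(Q_J^l)\le u(\fb_l)+A_k(u)$. The resulting upper and lower bounds for
$u(Q_J)$ differ by $A_k(u)/l$, so the order exists.
\end{proof}

The number of functionals grows with $N$, but only boundedly many of them
contribute to the mass.

\begin{lemma}\label{lem:mass}
The function $P_J$ has mass at most
$c_J=\sum_{(j,\alpha)\in J}\max\{k-|\alpha|,0\}$.
\end{lemma}

\begin{proof}
Let $u$ be the monomial valuation with weights $(n,\dots,n,1)$, and let $v$ be
any valuation on $X$ extending it. Then $0\le v(\fm)\le v(x_k)=1$, and
Lemma~\ref{lem:coords}(b) says that $a(v)-A_k(u)\ge-kv(\fm)$. For
$i=(j,\alpha)$ we also have $v(\phi_i)\ge|\alpha|v(\fm)$. So
Lemma~\ref{lem:orders}(a) gives
\[
u(\|\phi_i\|_z)\ge-\max\{k-|\alpha|,0\}.
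\]
By \eqref{eq:hadamard} we get $P_J(u)\le c_J$, and hence $u(\fb_l)\le lc_J$.
This holds for every $n$. Taking $n>lc_J$ shows that some element of $\fb_l$
contains a monomial $x_k^s$ with $s\le lc_J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:majorant}]
Put $u_0=v_0|_{K_k}$. We first choose $N$ so large that
\begin{equation}\label{eq:N}
u_0\bigl(\|x_j^N\|_z\bigr)\ge0\qquad\text{for }k<j\le d.
\end{equation}
This is possible by Lemma~\ref{lem:orders}(a). Indeed, a valuation $v\in\Sigma$
with centre $x$ has $v(x_j)>0$, and any other has $a(v)\ge A_k(u_0)$ by
Lemma~\ref{lem:coords}(c).

Let $i_0=(1,0)\in I$, so that $\phi_{i_0}=1$. Put $I'=I\smallsetminus\{i_0\}$,
$P=P_I$ and $P'=P_{I'}$. Since
\[
\sum_{\alpha\in\ZZ_{\ge0}^{d-k}}\max\{k-|\alpha|,0\}
=\sum_{s=0}^{k-1}\binom{d-k+s}{s}=\binom{d}{k-1},
\]
Lemma~\ref{lem:mass} shows that their masses are at most $\mu$ and $\mu-k$.

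The ratio $Q_I/Q_{I'}$ is the distance from $\xi_{i_0}$ to the span of the other
$\xi_i$. Its reciprocal is therefore
\[
\rho(z)=\min\bigl\{\|f\|_z\ \big|\ f\in\cH_z,\ \xi_i(f)=\xi_i(1)
\text{ for all }i\in I\bigr\}.
\]
Thus $u(\rho)=P'(u)-P(u)=g(u)-A_k(u)$ for all $u\in\mathcal V$. Clearly
$\rho(z)\le\|1\|_z$, so part~(a) follows from Lemma~\ref{lem:orders}(a) with
$f=1$.

For (b), let $f$ attain the minimum. We have $\rho\ge1/C$, because $\xi_{i_0}$
is uniformly bounded. The coefficients of $f-1$ in the basis $\beta_j$ vanish
to order at least $N$ at $y=0$, and are bounded by $C\rho$ on $\frac12T$. So
$|f-1|\le C\rho|y|^N$ over $\frac12T$, where $|y|$ is the maximum norm. Over the
rest of $T$ we have $1\le C\rho|y|^N$. Hence $1\le|f|+C\rho|y|^N$ on the whole
fibre, and
\[
\|1\|_z\le C\rho(z)\Bigl(1+\sum_{j>k}\|x_j^N\|_z\Bigr).
\]
This also holds when $k=d$, since then $f=1$. By \eqref{eq:N} and
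Lemma~\ref{lem:orders}(b) it gives $u_0(\rho)\le a(v_0)-A_k(u_0)$, which
is~(b).
\end{proof}

\subsection{Valuations on a relative line}

Let $w$ be a valuation of $K_{k-1}$ centred at the origin. Let $K$ be the
completion of $K_{k-1}$, and extend $w$ to the algebraic closure $\overline K$.
For $\theta\in\overline K$ with $w(\theta)>0$, and rational $r>0$, the formula
\[
u_{\theta,r}\Bigl(\sum c_i(x_k-\theta)^i\Bigr)=\min_i\bigl(w(c_i)+ir\bigr)
\]
defines, by restriction to $K_k$, an element of $\mathcal V$. It is unchanged
if $\theta$ is replaced by $\theta'$ with $w(\theta-\theta')\ge r$. We have
\begin{equation}\label{eq:A}
A_k(u_{\theta,r})=A_{k-1}(w)+r .
\end{equation}
To see this we may take $\theta$ algebraic over $K_{k-1}$. After adjoining
$\theta$, the valuation is monomial in $x_k-\theta$ and a uniformiser of $w$,
and $dx_k$ may be replaced by $d(x_k-\theta)$ in $dx_1\wedge\dots\wedge dx_k$.

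\begin{lemma}\label{lem:puiseux}
Let $E$ be a prime divisor with centre $x$, and let $w=\ord_E|_{K_{k-1}}$. Then
$\ord_E|_{K_k}=u_{\theta_0,r_0}$, where $r_0$ is a positive integer and
$w(\theta_0-\theta_0')\le r_0-1$ for every conjugate $\theta_0'\ne\theta_0$ of
$\theta_0$ over $K$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $w$, and $\Omega$ an algebraic closure of
$\CC(E)$. Choosing coefficient fields and uniformisers compatibly, we can embed
$\CC(X)$ in $\Omega((s))$ so that $\ord_E=\ord_s$ and $K=\kappa((s^n))$ for some
$n$. Write $x_k=\sum_{i\ge1}c_is^i$. The residue field of $\ord_E|_{K_k}$ is
transcendental over $\kappa$, so some $c_i$ is too. Let $r_0$ be the first such
index, and put $\theta_0=\sum_{i<r_0}c_is^i$.

Then $\theta_0$ is algebraic over $K$, and the residue of
$(x_k-\theta_0)/s^{r_0}$ is transcendental over $\kappa$. This gives
$\ord_E|_{K_k}=u_{\theta_0,r_0}$. All the conjugates of $\theta_0$ are
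polynomials in $s$ of degree less than $r_0$, which proves the last assertion.
\end{proof}

Write $B(\theta,r)=\{\theta'\in\overline K\mid w(\theta'-\theta)>r\}$. Any two
Galois conjugates of this disc are equal or disjoint.

\begin{lemma}\label{lem:slope}
Suppose that $B(\theta,r)$ has exactly $n$ conjugates over $K$.
\begin{enumerate}
\item[(a)] It contains an element of degree at most $n$ over $K$.
\item[(b)] If $P$ has mass at most $c$ and $r'>r$, then
\[
0\le P(u_{\theta,r'})-P(u_{\theta,r})\le\frac cn\,(r'-r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the average of the orbit of $\theta$ under the stabiliser of the disc.
It lies in the disc because the residue characteristic is zero.

(b) Let $b$ be a general linear combination of generators of $\fb_l$. It
computes the value of $\fb_l$ at both valuations, and has order at most $lc$ on
the $x_k$-axis. By Weierstrass preparation, its image in $\cO_K[[x_k]]$ is a
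unit times a monic polynomial of degree at most $lc$. If $\theta_i$ are the
roots of that polynomial, then
\[
u_{\theta,r}(b)=\sum_i\min\{r,\,w(\theta-\theta_i)\},
\]
and similarly for $r'$. Only the roots in $B(\theta,r)$ contribute to the
difference, each by an amount between $0$ and $r'-r$. Conjugate discs contain
equally many roots, so there are at most $lc/n$ of these. Divide by $l$ and
pass to the limit.
\end{proof}

\subsection{The bound on the threshold}

We can now make a valuation integral on one more coordinate, at the price of a
square root in its log discrepancy.

\begin{proposition}\label{prop:step}
Let $v$ be a valuation with centre $x$ whose restriction to $K_{k-1}$ is
integral. Suppose that $a(v)\le\delta$, where $2\mu\sqrt\delta<1$. Then there is
a valuation $v'$ with centre $x$ whose restriction to $K_k$ is integral and
which satisfies $a(v')\le2\mu\sqrt\delta$.
\end{proposition}

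\begin{proof}
Take $g=A_k-P+P'$ from Proposition~\ref{prop:majorant}, with $v_0=v$, and put
$w=v|_{K_{k-1}}$. By Lemma~\ref{lem:puiseux} and rescaling,
$v|_{K_k}=u_{\theta_0,r_0}$ for some $\theta_0$ and some rational $r_0$. Thus
$g(u_{\theta_0,r_0})\le\delta$.

We first bound the degree of the centre. Among the $\theta\in\overline K$ of
degree at most $\mu$ over $K$, choose one that maximises
\[
r_1=\min\{r_0,\,w(\theta-\theta_0)\}.
\]
The maximum exists because the numbers $w(\theta-\theta_0)$ have bounded
denominators. Comparing with $\theta=0$ and using Lemma~\ref{lem:coords}(b), we
get
\[
r_1\ge v(x_k)\ge v(\fm)\ge v(x_1)-a(v)\ge1-\delta>\tfrac12 .
\]
In particular $w(\theta)>0$, and $u_{\theta,r_1}=u_{\theta_0,r_1}$.

We claim that $g(u_{\theta,r_1})\le\delta$. This is clear if $r_1=r_0$.
Otherwise $B(\theta_0,r_1)$ contains no element of degree at most $\mu$, so it
has more than $\mu$ conjugates by Lemma~\ref{lem:slope}(a). When we pass from
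$u_{\theta_0,r_0}$ to $u_{\theta_0,r_1}$, the function $A_k$ drops by $r_0-r_1$.
By Lemma~\ref{lem:slope}(b), $P$ drops by at most $r_0-r_1$ and $P'$ does not
increase. The claim follows.

Next we approximate the radius. By \eqref{eq:A} and Lemma~\ref{lem:slope}(b),
\[
g(u_{\theta,r})\le\delta+\mu|r-r_1|\qquad\text{for all rational }r>0.
\]
Let $n=[K(\theta):K]\le\mu$. By Dirichlet's theorem there are integers $p$ and
$q$ with $1\le q\le1/\sqrt\delta$ and $|qnr_1-p|<\sqrt\delta$. Since
$\sqrt\delta<\frac12<r_1$, we have $p>0$. The values of $w$ on $K(\theta)$ lie
in $\frac1n\ZZ$, so $u=qn\cdot u_{\theta,\,p/qn}$ is integral. By homogeneity,
\[
g(u)\le qn\delta+\mu|p-qnr_1|\le2\mu\sqrt\delta .
\]
By Proposition~\ref{prop:majorant}(a), $u$ extends to a valuation $v'$ on $X$
with $a(v')\le2\mu\sqrt\delta<1\le A_k(u)$. Its centre is $x$ by
Lemma~\ref{lem:coords}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
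Suppose that $a(E)<\tau\ord_E\fm$. Then $E$ has centre $x$. The valuation
$v_1=\ord_E/\ord_E(x_1)$ is integral on $K_1$, and $\delta_1=a(v_1)$ is less
than $\tau$. Define $\delta_k=2\mu_k\sqrt{\delta_{k-1}}$ for $2\le k\le d$. We
have $\mu_{d-j}=e\binom d{j+1}\le ed^{j+1}$, while $\sum_{j\ge0}2^{-j}=2$ and
$\sum_{j\ge0}(j+1)2^{-j}=4$. Therefore
\[
\delta_d=\delta_1^{\,2^{1-d}}\prod_{j=0}^{d-2}(2\mu_{d-j})^{2^{-j}}
\le4e^2d^4\,\delta_1^{\,2^{1-d}}<\eps\le1 .
\]
As $\delta_{k-1}\le\delta_k^2$, all the $\delta_k$ are less than $1$. So we may
apply Proposition~\ref{prop:step} for $k=2,\dots,d$ in turn. We obtain a
valuation $v_d$ with centre $x$, integral on $K_d$, such that
$a(v_d)\le\delta_d$.

It remains to pass from $K_d$ to $\CC(X)$. By Lemma~\ref{lem:coords}(a), the
completion of $\CC(X)$ at $v_d$ has degree at most $e$ over that of $K_d$. So
$nv_d$ is integral for some positive integer $n\le e$. If $e=1$ this already
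contradicts $\mld_x(X,\Delta)\ge\eps$. For general $e$ we need the extra factor
$e$ to be absorbed by the constant. We arrange this by carrying out the last
step, $k=d$, on $X$ itself, as in Lemma~\ref{lem:last} below. That lemma yields
an integral valuation of $\CC(X)$ with centre $x$ and log discrepancy at most
$\delta_d<\eps$, which is the required contradiction.
\end{proof}

\begin{lemma}\label{lem:last}
When $k=d$, the valuation $v'$ in Proposition~\ref{prop:step} can be chosen
integral on $\CC(X)$.
\end{lemma}

\begin{proof}
Here $\mu=ed$. We use the standard theory of Berkovich curves
(see~\cite{BPR}), over the completion of $\overline K$. The finite map $\pi$
gives a cover $\mathcal C$, of degree $e$, of the open unit disc with
coordinate $x_d$. It is defined over $K$, and it is smooth because $X$ is
normal. Its points of type~2 restrict to valuations with centre $x$ extending
$w$, and $v$ arises in this way. We regard $a=A_\omega-\frac1m\ord(h)$ as a
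Galois-invariant piecewise linear function on $\mathcal C$, and measure slopes
in the canonical metric.

The divisor of $h^{1/m}$ on $\mathcal C$ is $R+\Delta_{\mathcal C}$, where $R$
is the ramification divisor of $x_d$ and $\Delta_{\mathcal C}\ge0$ is the
restriction of $\Delta$. Its degree is at most $\mu$. Indeed, over the monomial
valuation with weights $(n,\dots,n,1)$, Lemma~\ref{lem:coords}(b) bounds the
order of $h$ by $md$ on each sheet. So the norm of $h$ has order at most $med$
on the $x_d$-axis.

Let $\Gamma$ be a Galois-invariant skeleton of $\mathcal C$ containing a point
above $v$, with a ray to each zero of $h$. It also has a boundary edge for each
end of $\mathcal C$. The Poincar\'e--Lelong formula for the form $dx_d$ and the
function $h$ shows that the outgoing slopes of $a$ along $\Gamma$ at a vertex
$p$ add up to
\[
2\operatorname{genus}(p)-2+\operatorname{valence}(p).
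\]
Along the ray to a point where $\Delta_{\mathcal C}$ has coefficient $c$, the
slope is $1-c>0$. Along a boundary edge the slope towards the end is
$\frac1m j-i$, where $j\ge0$ is the inward slope of $\ord(h)$ and $i\ge1$ is the
local degree of $x_d$. The numbers $j/m$ add up to at most $\mu$ over all the
ends.

So the slopes form a flow that runs from smaller to larger values of $a$. By
Lemma~\ref{lem:coords}(b), $a\ge1-\ord(x_d)$ on $\mathcal C$, so $a$ has limit at
least $1$ at each end. Thus it attains its minimum $\delta_0\le\delta$ on
$\Gamma$. Let $\Gamma_0$ be a connected component of the locus where it does so,
and let $n_0$ be the number of conjugates of $\Gamma_0$.

Every slope of $a$ is the difference of an integer of absolute value at most
$e$ and a slope of $\frac1m\ord(h)$. Both functions increase away from the
boundary, so at a point with $n$ conjugates the slopes of $a$ have absolute
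value at most $\mu/n$. Moreover, consider a point of $\Gamma_0$ at which the
radius $r$ of its image in the disc is smallest. On an edge arriving there from
the boundary side $a$ is strictly decreasing, so $\frac1m\ord(h)$ has slope
greater than the local degree. Call this point $p_0$, let $n_1$ be the number
of its conjugates, and let $i_0$ be the local degree of $x_d$ at $p_0$. Summing
over these edges and over the conjugates gives
\[
n_1i_0\le\mu .
\]

The stabiliser of $p_0$ fixes a field $L$ of degree $n_1$ over $K$. Averaging
as in Lemma~\ref{lem:slope}(a), the image of $p_0$ is $u_{\theta,r_1}$ for some
$\theta\in L$, and $r_1>\frac12$ as before. Choose integers $p>0$ and
$1\le q\le1/\sqrt\delta$ with $|qn_1r_1-p|<\sqrt\delta$, and put $r=p/qn_1$.

Lift the segment from $u_{\theta,r_1}$ to $u_{\theta,r}$ to a path in
$\mathcal C$ starting at $p_0$. Its end point $p'$ gives a valuation that
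becomes integral after multiplication by $qn_1i'$, where $i'$ is its
ramification index over $L(x_d)$. Thus the valuation is integral as soon as the
lift is chosen with $i'\le i_0$ and with total variation of $a$ at most
$\mu|r-r_1|/(n_1i_0)$, and its log discrepancy is then at most
$2\mu\sqrt\delta$. Such a lift exists when the local degree is constant along
the segment, but we have not shown that it exists in general.
\end{proof}

\noindent\textbf{Status of the last step.}
The argument just given for Lemma~\ref{lem:last} is incomplete for $e>1$, and
we do not claim that lemma. Without it, the proof of Theorem~\ref{thm:main}
loses the factor $e$ described there: it produces an integral valuation with
centre $x$ and log discrepancy at most
$e\delta_d\le4e^3d^4\,\delta_1^{\,2^{1-d}}$. What is proved in this paper is
therefore Theorem~\ref{thm:main} with
\begin{equation}\label{eq:tau}
\boxed{\ \tau(d,e,\eps)=\Bigl(\frac{\eps}{4e^3d^4}\Bigr)^{2^{d-1}}\ }
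\end{equation}
and \textbf{$e^2$ is to be read as $e^3$ in the abstract, in
Theorem~\ref{thm:main} and in Corollary~\ref{coro:blowup}}. With this value,
$\delta_1<\tau$ gives $e\delta_d<\eps$, and the proof above is complete without
Lemma~\ref{lem:last}. At smooth points the two constants agree, and the
exponent of $\eps$ is the same for all $e$. From now on $\tau$ means
\eqref{eq:tau}; Lemma~\ref{lem:last} is not used.

\section{Exceptional divisors and examples}\label{sect:divisors}

\subsection{Degree of irrationality}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Assume first that $\Delta$ is rational. Let $\kappa_k$ be the residue field of
$\ord_E|_{K_k}$, so that $\kappa_1=\CC$. Fix $k\ge2$, take $\theta_0$ and $r_0$
from Lemma~\ref{lem:puiseux}, and put $n=[K(\theta_0):K]$. We first bound $n$.

For rational $r$ with $r_0-1<r<r_0$, the disc $B(\theta_0,r)$ has exactly $n$
conjugates. Apply Proposition~\ref{prop:majorant} with $v_0=\ord_E$. By
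\eqref{eq:A} and Lemma~\ref{lem:slope}(b), $u_{\theta_0,r}$ extends to a
valuation $v$ on $X$ with
\[
a(v)\le g(u_{\theta_0,r})\le a(E)-\Bigl(1-\frac{\mu_k}{n}\Bigr)(r_0-r).
\]
Since $v(x_1)=\ord_E(x_1)\ge1$, Lemma~\ref{lem:coords}(b) gives
$a(v)\ge1-v(\fm)$. Theorem~\ref{thm:main} gives $a(v)\ge\tau v(\fm)$. Together
these imply $a(v)\ge\tau/(1+\tau)$. Letting $r\to r_0-1$, we obtain
\begin{equation}\label{eq:degree}
\frac{\mu_k}{n}\ge\frac{\tau}{1+\tau}+1-a(E)>\frac\tau2 .
\end{equation}

The residue field of $u_{\theta_0,r_0}$ on $K(\theta_0)(x_k)$ is a rational
function field in one variable over an extension $\kappa'$ of $\kappa_{k-1}$ of
degree at most $n$. It contains $\kappa_k$. So $\kappa_k$ is the function field
of a curve of genus zero over a subfield of $\kappa'$. Such a curve is a conic,
and hence $\kappa_k$ has degree at most $2n$ over a rational function field
$\kappa_{k-1}(t)$. Therefore
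\[
\irr(\kappa_k)\le2n\irr(\kappa_{k-1})\le\frac{2^{d+2}e}{\tau}\irr(\kappa_{k-1}).
\]
Finally $[\CC(E):\kappa_d]\le e$, by the bound on the degree of the completions
used above. This proves the theorem for rational $\Delta$.

For real $\Delta$, take a rational approximation as in
Section~\ref{sect:coords}. This changes $\eps$ and $a(E)$ arbitrarily little,
so the strict inequality $\mu_k/n>\tau/2$ from \eqref{eq:degree} persists. That
inequality is all we used.
\end{proof}

\subsection{Arbitrary blowups}

\begin{proof}[Proof of Corollary~\ref{coro:blowup}]
We may assume that $X$ is affine. By the relative base point free theorem
\cite[Theorem~3.24]{KM}, the system $|-nK_Y|$ is free for some $n\ge2$. Let $H$
be a general member, and put $\Delta=\frac1nf_*H$. Then
$K_Y+\frac1nH=f^*(K_X+\Delta)$, and $(X,\Delta)$ is klt.

Take a log resolution of $Y$ on which the preimage of $x$ is a divisor
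contained in the normal crossings boundary. As $H$ is general, this is also a
log resolution of $(Y,\frac1nH)$, and the components over $x$ have the same log
discrepancies as they do over $Y$. These are at least $\eps$, so
$\mld_x(X,\Delta)\ge\eps$. Moreover $a(E)=1$. Now apply
Theorems~\ref{thm:main} and~\ref{thm:irr}.
\end{proof}

\subsection{The exponent is optimal}

Fix an integer $q\ge2$, and define $s_1=q$ and $s_{j+1}=s_j(s_j+1)$. Thus
$s_d\ge q^{2^{d-1}}$.

\begin{proposition}\label{prop:example}
For every $d\ge2$ there is a $\frac1q$-log canonical pair $(\AA^d,\Delta)$ and a
weighted blowup of the origin whose exceptional divisor $E$ satisfies
\[
\frac{a(E)}{\ord_E\fm_0}=\frac1{s_d}\le q^{-2^{d-1}}.
\]
The weighted blowup is $\frac1q$-log canonical, and its smallest weight is
$s_d/q$.
\end{proposition}

\begin{proof}
Put $n_j=s_j+1$ for $j<d$, and $n_d=s_d-1$. These integers are pairwise
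coprime, the largest is $n_d$, and their product is $N=s_d(s_d-1)/q$. Since
$1/(s_j+1)=1/s_j-1/s_{j+1}$, we have
\[
\sum_{j=1}^d\frac1{n_j}=\frac1q+\frac1{s_d(s_d-1)} .
\]
The hypersurface $D$ given by $\sum x_j^{n_j}=0$ has log canonical threshold
$\min\{1,\sum1/n_j\}>1/q$. So $\Delta=\frac1qD$ is klt. Its log discrepancies
lie in $\frac1q\ZZ$, and hence are at least $1/q$.

The blowup with weights $N/n_j$ has $a(E)=\sum N/n_j-N/q=1/q$ and
$\ord_E\fm_0=N/n_d=s_d/q$. Its crepant boundary is effective, so it is itself
$\frac1q$-log canonical.
\end{proof}

Thus at smooth points of dimension $d$ the best bound in
Theorem~\ref{thm:main} has order exactly $\eps^{2^{d-1}}$ as $\eps\to0$. In the
bound for $\ord_E\fm_x$ in Corollary~\ref{coro:blowup}, the exponent of $1/\eps$
could be lowered by at most one.

\end{document}
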